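\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Classification for irreversible algebraic dynamical systems]{On the classification of C*-algebras of irreversible algebraic dynamical systems}
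\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stammeier gave sufficient conditions for the C*-algebra of an irreversible algebraic dynamical system to be a UCT Kirchberg algebra. We replace them by necessary and sufficient group-theoretic conditions, and we determine which Kirchberg algebra occurs for large classes of systems. For any finite number of commuting independent integer matrices, the K-theory agrees with an explicit Koszul homology at every prime with little ramification. This gives a complete classification over all number fields of squarefree discriminant, extending the theorem of Bruce, Kubota and Takeishi from the integers to arbitrary degree. An example on $\Z^4$ shows that the formula fails without a restriction on the prime. Minimal systems of finite type with finitely many generators on torsion abelian groups yield tensor products of Cuntz algebras.
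\end{abstract}

\maketitle

\section*{Introduction}
\noindent Let $G$ be a countable group on which a free abelian monoid $P$ acts by injective endomorphisms $\theta_p$. Translations give unitaries on $\ell^2(G)$, and the endomorphisms give isometries. For actions satisfying an independence condition, Nicolai Stammeier introduced a universal C*-algebra $\CO[G,P,\theta]$ modelled on these operators. His main theorem says that it is a UCT Kirchberg algebra if $\bigcap_p\theta_p(G)$ is trivial and a certain action $\hat\tau$ of $G$ on a compact space is amenable, see \cite[Theorem 3.26 and Corollary 3.28]{Sta}. By \cite{Kir,Phi}, the algebra is then determined by its K-theory. The theorem leaves open whether the hypotheses are needed, and it does not say which algebra one gets.

The first question was taken up by Nathan Brownlowe and Stammeier. They characterised simplicity by a milder intersection condition together with an analytic condition of amenability type, see \cite{BS}. Chris Bruce and Xin Li later treated topological freeness and pure infiniteness for general algebraic actions, see \cite{BL}.

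The second question is harder. For a single endomorphism, it was studied by Ilan Hirshberg \cite{Hir}, by Ruy Exel, Astrid an Huef and Iain Raeburn \cite{EaHR}, and by Joachim Cuntz and Anatoly Vershik \cite{CV}. With several endomorphisms, the six-term sequence turns into a spectral sequence that is full of torsion, and both its differentials and its extension problems have to be controlled. Already for $G=\Z$, Sel\c{c}uk Barlak, Tron Omland and Stammeier had to leave the general answer as a conjecture, see \cite{BOS}. That conjecture was proved by Bruce, Yosuke Kubota and Takuya Takeishi in \cite{BKT}, which is the work closest to ours. For rings of integers of higher degree, the K-theory is known for the related ring C*-algebra, where \emph{all} non-zero elements act and the answer is torsion-free, see \cite{CL,LL,BKT}.

Our main result concerns $G=\Z^d$ and $P$ with $k$ generators, where $d$ and $k$ are arbitrary positive integers. Let $\CH_{i,j}$ be the $i$-th Koszul homology of the commuting endomorphisms $1-|\det\theta_s|(\Lambda^j\theta_s)^{-1}$ of $\Lambda^j\Z^d$, where $s$ runs through the generators of $P$. We prove that
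\[K_n(\CO[\Z^d,P,\theta])\otimes\Z_\ell\;\cong\bigoplus_{i+j\equiv n\ (2)}\CH_{i,j}\otimes\Z_\ell\]
for every prime $\ell$ that is \emph{admissible} in the sense of Definition~\ref{def:adm}, and we locate the class of the unit without any restriction, see Theorem~\ref{thm:main}. All primes above a bound that depends only on $d$ are admissible. Over a number field of squarefree discriminant, or a cyclotomic field of prime conductor, every prime is admissible. There we obtain a complete classification, see Corollary~\ref{cor:class}. For $d=1$ we recover the theorem of \cite{BKT} for finite families. Example~\ref{ex:fail} shows that the formula can be false at a prime that is not admissible. We do not know whether this can happen for rings of integers, for instance for $\Z[i]$ at the prime $2$.

Section~1 settles the first question in terms of $G$ and $\theta$ alone: $\CO[G,P,\theta]$ is a UCT Kirchberg algebra precisely if $G$ is amenable and the conjugates of the $\theta_p(G)$ intersect trivially, see Theorem~\ref{thm:kirchberg}. What we add to \cite{BS} here is the observation that the analytic condition amounts to amenability of $G$. In Section~2, we express the K-theory for $G=\Z^d$ as the K-homology of a finite spectrum. In Section~3, we decompose this spectrum after adjoining roots of unity to the $\ell$-adic sphere, which proves the main result. Section~4 treats torsion groups. The computations rest on a rigidity statement for $\Z^k$-actions on modules of rank one, which is proved in the appendix.

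\section{Amenability and simplicity}
\noindent In this section, we fix notation, pass from $P$ to its enveloping group, and decide when $\CO[G,P,\theta]$ is a Kirchberg algebra.

An \emph{irreversible algebraic dynamical system} $(G,P,\theta)$ consists of a countably infinite group $G$, a free abelian monoid $P$ on a countable set $S$, and an action $\theta$ by injective endomorphisms such that $\theta_p(G)\cap\theta_q(G)=\theta_{pq}(G)$ holds exactly when $p$ and $q$ are relatively prime. In particular, $\theta_p$ is surjective only for $p=1$. We always assume $S\neq\emptyset$, and we write $N_p=[G:\theta_p(G)]$. The system is \emph{minimal} if $\bigcap_p\theta_p(G)$ is trivial, and of \emph{finite type} if all $N_p$ are finite.

The C*-algebra $\CO=\CO[G,P,\theta]$ is universal for a unitary representation $(u_g)$ of $G$ and an isometric representation $(s_p)$ of $P$ subject to the following relations, where $e_{g,p}=u_gs_ps_p^*u_g^*$:
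\begin{enumerate}[label=(CNP \arabic*),leftmargin=22mm]
\item $s_pu_g=u_{\theta_p(g)}s_p$.
\item $s_p^*u_gs_q=u_{g_1}s_{(p\wedge q)^{-1}q}s_{(p\wedge q)^{-1}p}^*u_{g_2}$ if $g=\theta_p(g_1)\theta_q(g_2)$, and $s_p^*u_gs_q=0$ if $g\notin\theta_p(G)\theta_q(G)$.
\item $\sum_{[g]\in G/\theta_p(G)}e_{g,p}=1$ if $N_p<\infty$.
\end{enumerate}
The $e_{g,p}$ generate a commutative algebra $\CD=C(G_\theta)$, and $\hat\tau$ denotes the translation action of $G$ on $G_\theta$. The \emph{core} $\CF$ is generated by $\CD$ and the $u_g$. We need two facts from \cite[Lemma 3.8, Remark 3.17, Proposition 3.18 and Corollary 3.19]{Sta}:
\begin{enumerate}[a)]
\item Every non-zero projection in $\CD$ dominates some $e_{g,p}$. Hence $\CD$ embeds into $\ell^\infty(G)$, with $e_{g,p}$ becoming the indicator function of $g\theta_p(G)$.
\item $\CO\cong\CD\rtimes(G\rtimes_\theta P)$ and $\CF\cong\CD\rtimes G$, with full crossed products, and there is a conditional expectation of $\CO$ onto $\CF$.
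\end{enumerate}

Let $Q=P^{-1}P$, let $\tilde G=\varinjlim(G,\theta_p)\supset G$, and put $\Gamma=\tilde G\rtimes Q$. The group $\Gamma$ acts on the set $\tilde G$ by $(g,h)x=g\theta_h(x)$. Let $C_0(\Omega)\subset\ell^\infty(\tilde G)$ be the C*-algebra generated by the indicator functions of the sets $\gamma G$ for $\gamma\in\Gamma$. Then $G_\theta$ is a compact open subset of $\Omega$.

\begin{lemma}\label{lem:dilation}
$\CO$ is the full corner of $C_0(\Omega)\rtimes\Gamma$ given by the indicator function of $G_\theta$. The translates of $G_\theta$ cover $\Omega$, and every non-empty open subset of $\Omega$ contains one of them.
\end{lemma}
\begin{proof}
We have $\Gamma=P^{-1}(G\rtimes_\theta P)$, and $C_0(\Omega)$ is the closure of the increasing union of the algebras $p^{-1}\CD$. So $G\rtimes_\theta P$ is an Ore monoid and $C_0(\Omega)$ is the minimal automorphic dilation of $\CD$. By \cite[Theorem 2.4]{Lac}, the semigroup crossed product is the full corner in the crossed product of this dilation given by the unit of $\CD$. The remaining claims follow from a), because every projection in $C_0(\Omega)$ lies in some $p^{-1}\CD$.
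\end{proof}

\begin{lemma}\label{lem:measure}
$G_\theta$ carries a $G$-invariant probability measure $\mu$.
\end{lemma}
\begin{proof}
The indicator function of $g\theta_p(G)$ is a matrix coefficient of the representation of $G$ on $\ell^2(G/\theta_p(G))$. Thus $\CD$ consists of weakly almost periodic functions. By Ryll-Nardzewski's theorem, the weakly almost periodic functions on any group admit an invariant mean, see \cite[Section 3.1]{Gre}.
\end{proof}

\begin{theorem}\label{thm:kirchberg}
Let $(G,P,\theta)$ be an irreversible algebraic dynamical system. Amenability of $G$, amenability of $\hat\tau$ and nuclearity of $\CO[G,P,\theta]$ are equivalent. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $\CO[G,P,\theta]$ is simple.
\item $\CO[G,P,\theta]$ is a unital UCT Kirchberg algebra.
\item $G$ is amenable and $G_0:=\bigcap_{g\in G,\,p\in P}g\theta_p(G)g^{-1}$ is trivial.
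\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is amenable, so is $\Gamma$. Then $\CO$ is nuclear by Lemma~\ref{lem:dilation}, and it satisfies the UCT by \cite{Tu}. If $\CO$ is nuclear, so are $\CF$ and its quotient $\CD\rtimes_rG$, and $\hat\tau$ is amenable by \cite[Theorem 4.4.3]{BO}. If $\hat\tau$ is amenable, we integrate the approximately equivariant maps $G_\theta\to\operatorname{Prob}(G)$ against $\mu$. This gives approximately invariant probability measures on $G$, so $G$ is amenable.

Suppose that $\CO$ is simple. Then $C_0(\Omega)\rtimes\Gamma$ is simple and hence equals the reduced crossed product. Its canonical expectation is therefore faithful, and restriction to $\CF$ gives $\CD\rtimes G=\CD\rtimes_rG$. The covariant representation on $L^2(G_\theta,\mu)$ now yields a representation of $C^*_r(G)$ with an invariant vector. So $G$ is amenable.

We may thus assume that $G$ is amenable. The action of $\Gamma$ on $\Omega$ is minimal by Lemma~\ref{lem:dilation}. By \cite{AS}, the algebra $\CO$ is simple if and only if this action is topologically free. Every element of $G_0$ fixes $G_\theta$ pointwise. Conversely, suppose that $\gamma\neq1$ fixes a non-empty open set pointwise. After conjugating $\gamma$, we may take this set to be $G_\theta$. Write $\gamma=(x,p^{-1}q)$ with $p$ and $q$ relatively prime. From $\gamma G=G$ we get $x\in G$ and $\theta_p(G)=\theta_q(G)$. Both subgroups then equal $\theta_{pq}(G)$, which forces $p=q=1$. As $x$ fixes every coset $g\theta_r(G)$ with $g\in G$ and $r\in P$, it is a non-trivial element of $G_0$. Hence (i) and (iii) are equivalent.

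Finally, every non-empty open set contains some $\gamma G_\theta$, and for $p\neq1$ the element $\gamma p\gamma^{-1}$ maps this compact open set onto a proper subset of itself. So we have a local boundary action. If it is topologically free, the crossed product is purely infinite by \cite[Theorem 9]{LS}. Thus (iii) implies (ii), which implies (i).
\end{proof}

\begin{example}
For the systems on non-abelian free groups in \cite[Example 3.32]{Sta}, amenability of $\hat\tau$ was left open. It never holds, and the algebras $\CO[\IF_n,P,\theta]$ are neither nuclear nor simple.
\end{example}

\section{The stable homotopy picture for integer matrices}
\noindent Throughout this section and the next, $G=\Z^d$ and $S$ has $k<\infty$ elements. Then $N_p=|\det\theta_p|$, $\tilde G\subset\IQ^d$ and $\Omega=\varprojlim_p\tilde G/\theta_p(G)$. We construct a spectrum whose K-homology is $K_*(\CO)$ and describe its $\ell$-adic completions.

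We work in the $\infty$-category of spectra \cite{Lur}, with sphere $\IS$ and smash product $\otimes$. A $Q$-spectrum is a functor from $BQ$ to spectra, and $X_{hQ}$ denotes its colimit. The completion of $X$ at a prime $\ell$ is $X^\wedge_\ell$. We write $\IS_\ell=\IS^\wedge_\ell$, which is a Moore spectrum for $\Z_\ell$. A map of bounded below spectra that is an isomorphism on $\IF_\ell$-homology induces an equivalence of completions. Since $BQ$ is a finite complex, completion commutes with $(-)_{hQ}$. All groups are regarded as discrete when we form classifying spaces.

K-theory lifts to a lax symmetric monoidal functor $\bK$ from C*-algebras to $KU$-modules with $\pi_*\bK(A)=K_*(A)$, see \cite{BEL}. If a countable torsion-free amenable group $\Delta$ acts on a separable C*-algebra $A$, then $\bK(A)\to\bK(A\rtimes\Delta)$ factors through an equivalence
\begin{equation}\label{eq:BC}
\bK(A)_{h\Delta}\simeq\bK(A\rtimes\Delta).
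\end{equation}
This is the Baum-Connes isomorphism \cite{HK} in the form of Davis and L\"uck, see \cite{Kra}.

\begin{definition}
For $p\in P$, let $b_p=N_p(\Lambda^*\theta_p)^{-1}$. By Cramer's rule, this is an endomorphism of $\Lambda^*G$. Let $\CH_{i,j}$ be the $i$-th homology of the Koszul complex $\Lambda^*\Z^S\otimes\Lambda^jG$ of the commuting maps $(1-b_s)_{s\in S}$. We put
\[\CH_{[n]}=\bigoplus_{i+j\equiv n\ (2)}\CH_{i,j}\qquad\text{and}\qquad g_\theta=\gcd\{N_s-1\mid s\in S\}.\]
\end{definition}

\noindent Note that $\CH_{0,0}=\Z/g_\theta$. The maps $b_p$ come from \cite{EaHR,CV}. The homology computation in the next proof is of the kind carried out for groupoid homology in \cite{BKT}.

\begin{proposition}\label{prop:model}
There is a connective $Q$-spectrum $Y$ with the following properties:
\begin{enumerate}[(i)]
\item $H_j(Y)=\bigcup_pb_p^{-1}\Lambda^jG\subset\Lambda^j\IQ^d$, and $p\in P$ acts by $b_p^{-1}$.
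\item $H_i(Q,H_j(Y))\cong\CH_{i,j}$, and $Y_{hQ}$ is a finite spectrum.
\item $K_*(\CO)\cong KU_*(Y_{hQ})$, and $[1]$ is the image of $1\in H_0(Y)=\pi_0Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a finite-dimensional commutative C*-algebra $A$, let $A^\vee$ be the finite set of $*$-homomorphisms $A\to\C$, pointed by $0$. Evaluation gives natural equivalences
\[\bK(A)\simeq\operatorname{map}(\Sigma^\infty A^\vee,KU)\simeq KU\otimes\operatorname{map}(\Sigma^\infty A^\vee,\IS).\]
Let $\IS(\Omega)$ be the colimit of $\operatorname{map}(\Sigma^\infty A^\vee,\IS)$ over the finite-dimensional subalgebras $A$ of $C_0(\Omega)$. This is a connective $\Gamma$-spectrum whose homology is $C_c(\Omega,\Z)$ in degree $0$. Continuity of K-theory gives an equivalence $\bK(C_0(\Omega))\simeq KU\otimes\IS(\Omega)$ of $\Gamma$-spectra. Put $Y=\IS(\Omega)_{h\tilde G}$, with the residual action of $Q$. Then (iii) follows from Lemma~\ref{lem:dilation} and \eqref{eq:BC}.

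We have $C_c(\Omega,\Z)=\varinjlim_p\Z[\tilde G/\theta_p(G)]$. By Shapiro's lemma, $H_j(Y)$ is the colimit of the groups $H_j(\theta_p(G))=\Lambda^j\theta_p(G)$ along the transfer maps. Inside $\Lambda^j\IQ^d$, a transfer map is multiplication by the index. Embedding the $p$-th group by multiplication with $N_p^{-1}$ therefore gives (i).

The groups $H_*(Q,H_j(Y))$ are computed by the Koszul complex of $(1-b_s)_s$ on $H_j(Y)$. So they arise from $\CH_{*,j}$ by inverting the $b_s$, which already act as the identity there. It follows that $Y_{hQ}$ is connective with finitely generated total homology, and hence finite.
\end{proof}

\noindent Fix a prime $\ell$ and let $t=\prod_{s\in S}s$. Fitting's lemma gives a $P$-invariant decomposition
\[G\otimes\Z_\ell=M_\ell\oplus M_\ell^\circ\]
such that $\theta_t$ is invertible on $M_\ell$ and nilpotent on $M_\ell^\circ/\ell$. Thus $Q$ acts on $M_\ell$. Let $c$ be the rank of $M_\ell^\circ$.

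For a finitely generated free $\Z_\ell$-module $M$, put $T(M)=(\Sigma^\infty_+BM)^\wedge_\ell$. Since $H_*(M;\IF_\ell)=\Lambda^*(M/\ell)$, a basis of $M$ identifies $T(M)$ with the completed suspension spectrum of a torus. So $T(M)$ is a finite sum of shifts of $\IS_\ell$. There are natural identifications $H_*(T(M))=\Lambda^*_{\Z_\ell}M$ and $T(M\oplus M')\simeq T(M)\otimes_{\IS_\ell}T(M')$. The next result is a Thom isomorphism for $Y$.

\begin{proposition}\label{prop:thom}
There are a $Q$-spectrum $L$ with underlying spectrum $\Sigma^c\IS_\ell$ and an equivalence of $Q$-spectra $Y^\wedge_\ell\simeq L\otimes_{\IS_\ell}T(M_\ell)$. If $c=0$, there is an equivariant map $\rho\colon Y\to L$ sending $1\in\pi_0Y$ to a generator of $\pi_0L$.
\end{proposition}
\begin{proof}
The unit of $\CD$ spans a $G$-invariant subalgebra of $C_0(\Omega)$. It gives a $\tilde G$-map $\Sigma^\infty_+(\tilde G/G)\to\IS(\Omega)$, and hence a map $\iota\colon\Sigma^\infty_+BG\to Y$ inducing the inclusion $\Lambda^*G\subset H_*(Y)$.

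By Proposition~\ref{prop:model}, $H_*(Y;\IF_\ell)$ arises from $\Lambda^*G/\ell$ by inverting $b_t$. On $\Lambda^aM_\ell\otimes\Lambda^{a'}M_\ell^\circ$, the map $b_t$ is the tensor product of an automorphism with the transpose of $\Lambda^{c-a'}(\theta_t|_{M_\ell^\circ})$. It is invertible for $a'=c$ and nilpotent modulo $\ell$ otherwise. So $\iota_*$ kills the summands with $a'<c$ and induces an isomorphism
\begin{equation}\label{eq:modl}
(\Lambda^*M_\ell\otimes\Lambda^cM_\ell^\circ)/\ell\cong H_*(Y;\IF_\ell).
\end{equation}

Choose $n\geq1$ such that $\theta_t^n$ is idempotent modulo $\ell$, and let $r=1-\theta_t^n$. Modulo $\ell$, this map is $0$ on $M_\ell$ and $1$ on $M_\ell^\circ$. As $\theta_t$ is locally nilpotent on each $\tilde G/\theta_p(G)$, the endomorphism $r$ of $\tilde G$ induces an automorphism of the topological group $\Omega$ that preserves $G_\theta$ and commutes with $Q$. Together, these two maps induce a $Q$-equivariant self-map $r_Y$ of $Y$ with $r_Y\circ\iota\simeq\iota\circ Br$. Under \eqref{eq:modl}, $r_Y$ acts as the projection onto the line $(\Lambda^0M_\ell\otimes\Lambda^cM_\ell^\circ)/\ell$.

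Let $L$ be the completion of the mapping telescope of $r_Y$, and let $\rho\colon Y\to L$ be the canonical map. The spectrum $L$ is complete and connective, and its $\IF_\ell$-homology is one-dimensional and lies in degree $c$. Hence $L\simeq\Sigma^c\IS_\ell$. For $c=0$, the class $\rho(1)$ is non-zero modulo $\ell$, so it is a generator.

Since $Y$ is a colimit over $B\tilde G$, the diagonal of $B\tilde G$ gives an equivariant map $Y\to Y\otimes\Sigma^\infty_+B\tilde G$. The projection $G\to M_\ell$ extends to an equivariant homomorphism $\tilde G\to M_\ell$. Combining these maps with $\rho$, we get an equivariant map
\[\Phi\colon Y\longrightarrow L\otimes_{\IS_\ell}T(M_\ell).\]
The map $\iota$ is compatible with diagonals, and the diagonal of $BG$ induces the usual coproduct of $\Lambda^*G$. So for $x\in\Lambda^aM_\ell/\ell$ and $y\in\Lambda^cM_\ell^\circ/\ell$ we have $\Phi_*\iota_*(x\wedge y)=\pm\rho_*\iota_*(y)\otimes x$. By \eqref{eq:modl}, $\Phi$ is an isomorphism on $\IF_\ell$-homology. Its target is complete, so the claim follows.
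\end{proof}

\begin{corollary}\label{cor:unit}
The class $[1]$ generates a direct summand of $K_0(\CO)$ isomorphic to $\Z/g_\theta$.
\end{corollary}
\begin{proof}
Relation (CNP 3) gives $g_\theta[1]=0$. Let $\ell$ be a prime divisor of $g_\theta$. Then $\ell$ divides no $N_s$, so $c=0$, and $s$ acts on $\pi_0L$ by $N_s^{-1}$. With $E=KU\otimes\IS_\ell$, Corollary~\ref{cor:rigid} and \eqref{eq:orbits} identify $KU\otimes L_{hQ}$ with the tensor product over $E$ of the modules $E/(N_s^{-1}-1)$. One of these factors is $E/g_\theta$, and its inclusion splits by Lemma~\ref{lem:moore}. Thus $\rho$ yields a homomorphism $K_0(\CO)\to\Z_\ell/g_\theta$ that sends $[1]$ to a generator. Taking all $\ell$ together, we get a homomorphism $K_0(\CO)\to\Z/g_\theta$ with the same property.
\end{proof}

\section{K-theory and classification}
\noindent We now compute the K-homology of $Y_{hQ}$. The unramified part of $M_\ell$ will be cut into pieces of rank one, to which the appendix applies. On the ramified part, an $\ell$-adic change of generators makes all but a few of them act trivially.

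\begin{definition}\label{def:adm}
A prime $\ell$ is \emph{admissible} if there is a $Q$-invariant decomposition $M_\ell=M'\oplus M''$ of $\Z_\ell$-modules, where either summand may be zero, such that:
\begin{enumerate}[(a)]
\item $M'$ is isomorphic to a product $A$ of rings of integers of unramified finite extensions of $\IQ_\ell$, and $Q$ acts on it by multiplication with units of $A$.
\item $M''$ has rank less than $\ell$, and the $\Z_\ell$-subalgebra of $\operatorname{End}(M'')$ generated by $Q$ has rank at most $2\ell-4$.
\end{enumerate}
\end{definition}

\noindent Fix an admissible prime $\ell$ and such a decomposition. Let $\overline Q\cong\hat\Z^k$ be the profinite completion of $Q$. The actions on $M'$ and $M''$ extend to $\overline Q$ by continuity.

\begin{lemma}\label{lem:change}
There is a subgroup $Q'=Q_1\times Q_2\cong\Z^k$ of $\overline Q$ such that:
\begin{enumerate}[(i)]
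\item $Q_1$ has rank at most $2\ell-3$, and $Q_2$ acts trivially on $M''$.
\item $X_{hQ}\simeq X_{hQ'}$ for every $\ell$-complete, bounded below $\overline Q$-spectrum $X$ whose $\IF_\ell$-homology is finite in each degree.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M''=0$, take $Q_2=Q$. Otherwise $\ell$ is odd. The image $U$ of $\overline Q$ in $GL(M'')$ is a closed subgroup of the units of the algebra in (b). Hence $U\cong F\times\Z_\ell^m$ with $F$ finite and $m\leq2\ell-4$. The group $F$ is diagonalisable over $\overline{\IQ}_\ell$, so it is generated by $\ell-1$ elements. Every non-trivial irreducible $\IQ_\ell$-representation of a finite abelian $\ell$-group has dimension at least $\ell-1$ and cyclic image. Only one of these fits into $M''\otimes\IQ$, so the $\ell$-part of $F$ is cyclic. Therefore $U$ is topologically generated by $2\ell-3$ elements. Applying the elementary divisor theorem at each prime, we find a $\hat\Z$-basis of $\overline Q$ of which all but at most $2\ell-3$ members map to $1\in U$. The group $Q'$ generated by this basis satisfies (i).

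Let $V$ be a finite $\IF_\ell[\overline Q]$-module. Writing $\overline Q$ additively, choose $n\geq1$ such that $n\overline Q$ acts trivially on $V$. We have $Q/nQ=\overline Q/n\overline Q$ and
\[H_*(nQ,V)=\Lambda^*(nQ/\ell nQ)\otimes V=H_*(n\overline Q,V).\]
The Lyndon-Hochschild-Serre spectral sequence gives $H_*(Q,V)\cong H_*(\overline Q,V)$. Thus $X_{hQ}\to X_{h\overline Q}$ is an isomorphism on $\IF_\ell$-homology. As $X_{hQ}$ is complete, it is the completion of $X_{h\overline Q}$. The same argument applies to $Q'$.
\end{proof}

\noindent Let $W$ be the ring of integers of an unramified finite extension of $\IQ_\ell$ into which all factors of $A$ embed. Since $W$ is \'etale over $\Z_\ell$, there is an $E_\infty$-algebra $\IS_W$ over $\IS_\ell$ with $\pi_*\IS_W=W\otimes_{\Z_\ell}\pi_*\IS_\ell$, see \cite[Theorem 7.5.0.6]{Lur}. It is finite free over $\IS_\ell$ and a Moore spectrum for $W$. We write $X_W=\IS_W\otimes_{\IS_\ell}X$. Part (ii) of the next lemma is the classical splitting by scalar multiplications, often called Lieberman's trick. Part (i) refines it.

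\begin{lemma}\label{lem:split}
There are the following equivariant decompositions of $\IS_W$-modules:
\begin{enumerate}[(i)]
\item $T(M')_W$ is a finite sum of $Q'$-modules, each of which has a shift of $\IS_W$ as its underlying module.
\item $T(M'')_W$ is a finite sum of $Q_1$-modules $T_j$, where the underlying module of $T_j$ is a finite sum of copies of $\Sigma^j\IS_W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that finitely many equivariant endomorphisms of a bounded below $\IS_W$-module $X$ induce orthogonal idempotents with sum $1$ on $H_*(X)$. Then the map from $X$ to the sum of their telescopes is an equivariant homology isomorphism, and hence an equivalence. If the homology of a telescope is $W$-free and concentrated in degree $j$, the telescope is a sum of copies of $\Sigma^j\IS_W$ by the Hurewicz theorem. So we only need to produce the idempotents.

For (i), let $J$ be the set of $\Z_\ell$-algebra homomorphisms $A\to W$, so that $A\otimes_{\Z_\ell}W=W^J$. Then $H_*(T(M')_W)=\Lambda^*W^J$ is a sum of lines indexed by the subsets $I\subset J$. Multiplication by any $a\in A$ induces an equivariant endomorphism of $T(M')_W$, which acts on the $I$-th line by $\psi_I(a)=\prod_{\sigma\in I}\sigma(a)$.

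Write $A/\ell=\prod_\nu\IF_{q_\nu}$ and fix an embedding of each factor into $W/\ell$. The other embeddings are its Frobenius twists. So $\psi_I$ reduces to a monomial $\prod_\nu x_\nu^{n_\nu}$, where $n_\nu$ is a sum of distinct powers of $\ell$ less than $q_\nu$. These exponents satisfy $n_\nu\leq q_\nu-1$, and they determine $I$. Distinct monomials with exponents in this range are linearly independent as functions on $\prod_\nu\IF_{q_\nu}$. By Nakayama's lemma, the vectors $(\psi_I(a))_I$ with $a\in A$ span $\prod_IW$. Thus each projection onto a line is induced by a $W$-linear combination of our endomorphisms.

For (ii), let $m<\ell$ be the rank of $M''$. An integer $a$ acts on $\Lambda^jM''$ by $a^j$. The Vandermonde matrix $(a^j)_{0\leq a,j\leq m}$ is invertible over $\Z_\ell$, so we obtain the projections onto the $\Lambda^jM''$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $X$ be an $\IS_W$-module with an action of $\Z^m$, where $m\leq2\ell-3$. Suppose that the underlying module is a finite sum of copies of $\IS_W$. Then $X_{h\Z^m}$ is a finite sum of shifts of modules $\IS_W$ and $\IS_W/a$ with $0\neq a\in W$.
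\end{lemma}
\begin{proof}
The module $Z=X_{h\Z^m}$ is connective, and $H_i(Z)=H_i(\Z^m,H_0(X))$ is finitely generated over $W$. It vanishes for $i>2\ell-3$. For $i=2\ell-3$ it is zero or a submodule of $H_0(X)$, and hence free. We have $\pi_i\IS_{(\ell)}=0$ for $0<i<2\ell-3$. By the Atiyah-Hirzebruch spectral sequence, the Hurewicz map $\pi_iZ\to H_i(Z)$ is therefore bijective for $i<2\ell-3$ and surjective for $i=2\ell-3$. Decompose $H_*(Z)$ into cyclic modules. Each generator lifts to a homotopy class with the same annihilator, and so defines a map $\Sigma^i\IS_W\to Z$ or $\Sigma^i\IS_W/a\to Z$. The sum of these maps is a homology isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\Z^d,P,\theta)$ be an irreversible algebraic dynamical system with $P$ finitely generated. The K-groups of $\CO=\CO[\Z^d,P,\theta]$ are finitely generated, and $[1]$ generates a direct summand $\Z/g_\theta$ of $K_0(\CO)$. For every admissible prime $\ell$ and $n=0,1$, we have
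\[K_n(\CO)\otimes\Z_\ell\cong\CH_{[n]}\otimes\Z_\ell.\]
If all primes are admissible, then
\[(K_0(\CO),[1],K_1(\CO))\cong(\CH_{[0]},\,1\in\CH_{0,0},\,\CH_{[1]}).\]
\end{theorem}
\begin{proof}
The first two assertions are contained in Proposition~\ref{prop:model} and Corollary~\ref{cor:unit}. Let $\ell$ be admissible. For a spectrum $X$ with an action of a group $\Delta$, consider the statement
\begin{equation}\label{eq:formal}
KU_n(X_{h\Delta})\cong\bigoplus_{i+j\equiv n\ (2)}H_i(\Delta,H_j(X))\qquad\text{for }n=0,1.
\end{equation}

\emph{Step 1: Completion.} As $Y_{hQ}$ is finite, $(Y^\wedge_\ell)_{hQ}\simeq Y_{hQ}\otimes\IS_\ell$ has K-homology $K_*(\CO)\otimes\Z_\ell$. The map $H_j(Y)\otimes\Z_\ell\to H_j(Y^\wedge_\ell)$ of torsion-free modules is bijective modulo $\ell$, and both modules have finitely generated $Q$-homology over $\Z_\ell$. By Nakayama's lemma, it induces $\CH_{i,j}\otimes\Z_\ell\cong H_i(Q,H_j(Y^\wedge_\ell))$. So we have to prove \eqref{eq:formal} for $Y^\wedge_\ell$ and $Q$.

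\emph{Step 2: Change of generators.} Let $\chi\colon Q\to\Z_\ell^\times$ describe the action on $H_c(L)$, and extend it continuously to $\overline Q$. Let $\overline Q$ act through $\chi$ on the group $\Z_\ell$, and hence on $L'=\Sigma^{c-1}(\Sigma^\infty B\Z_\ell)^\wedge_\ell\simeq\Sigma^c\IS_\ell$. Then
\[X=L'\otimes_{\IS_\ell}T(M')\otimes_{\IS_\ell}T(M'')\]
is a $\overline Q$-spectrum. Corollary~\ref{cor:rigid} gives a $Q$-equivariant equivalence $KU\otimes L\simeq KU\otimes L'$ of $KU\otimes\IS_\ell$-modules. By Proposition~\ref{prop:thom}, we get $KU\otimes X\simeq KU\otimes Y^\wedge_\ell$ and $H_*(X)\cong H_*(Y^\wedge_\ell)$, both $Q$-equivariantly. Now apply Lemma~\ref{lem:change}~(ii) to $X$ and to the Eilenberg-MacLane spectra of the $H_j(X)$. This reduces the claim to \eqref{eq:formal} for $X$ and $Q'$.

\emph{Step 3: Splitting.} Two finitely generated $\Z_\ell$-modules are isomorphic if they become isomorphic over $W$. So it suffices to prove \eqref{eq:formal} for $X_W$ and $Q'$, as an isomorphism of $W$-modules. By Lemma~\ref{lem:split}, $X_W$ is a finite sum of shifts of $Q'$-modules $V\otimes_{\IS_W}T_j$. Here $V$ has underlying module $\IS_W$, and the action on $T_j$ is pulled back from $Q_1$. We treat one such summand.

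Let $\psi\colon Q'\to W^\times$ describe the action on $\pi_0V$, and choose bases of $Q_1$ and $Q_2$. By Corollary~\ref{cor:rigid}, neither side of \eqref{eq:formal} changes when we replace $V$ by the product action $\IS_W[\psi]$ from the appendix. If $h_1,\dots,h_m$ is the basis of $Q_2$, the homotopy orbits are then
\[Z=\bigl(\IS_W[\psi|_{Q_1}]\otimes T_j\bigr)_{hQ_1}\otimes\IS_W/(\psi(h_1)-1)\otimes\dots\otimes\IS_W/(\psi(h_m)-1),\]
with all tensor products taken over $\IS_W$. The homology of $\IS_W[\psi]\otimes T_j$ lies in a single degree. So the right-hand side of \eqref{eq:formal} is $\bigoplus_{i\equiv n}H_i(Z)$.

\emph{Step 4: Computation.} By Lemma~\ref{lem:short}, and because $\IS_W/0\simeq\IS_W\oplus\Sigma\IS_W$, the module $Z$ is a finite sum of shifts of tensor products $\IS_W/a_1\otimes\dots\otimes\IS_W/a_r$ with $r\geq0$ and $0\neq a_i\in W$. For $r=0$, K-homology and periodised homology clearly agree. For $r\geq1$, we may assume that $a_1$ divides every $a_i$, since $W$ is a discrete valuation ring. Let $E$ be $KU\otimes\IS_W$ or $H\Z\otimes\IS_W$. In both cases, Lemma~\ref{lem:moore} gives
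\[E/a_1\otimes_E\dots\otimes_EE/a_r\simeq\bigoplus_i(\Sigma^iE/a_1)^{\oplus\binom{r-1}{i}}.\]
Hence $KU_n(Z)\cong\bigoplus_{i\equiv n}H_i(Z)$ as $W$-modules, which proves \eqref{eq:formal}.

If all primes are admissible, the finitely generated groups $K_n(\CO)$ and $\CH_{[n]}$ are isomorphic. Both $[1]$ and $1\in\CH_{0,0}$ generate a summand $\Z/g_\theta$. The complements are isomorphic by cancellation, so the isomorphism can be chosen to match these two elements.
\end{proof}

\begin{corollary}\label{cor:large}
Every prime $\ell>d$ with $2\ell\geq\lfloor d^2/4\rfloor+5$ is admissible, whatever the number of generators of $P$. In particular, $K_n(\CO)\otimes\Z[1/2]\cong\CH_{[n]}\otimes\Z[1/2]$ for $d=2$.
\end{corollary}
\begin{proof}
Take $M''=M_\ell$. By Schur's theorem, a commutative algebra of $d\times d$ matrices has dimension at most $\lfloor d^2/4\rfloor+1$.
\end{proof}

\noindent Let $\CR$ be the ring of integers of a number field, and let $S\subset\CR$ be a non-empty finite set of non-zero non-units that generate pairwise coprime ideals. Multiplication defines a minimal system $(\CR,P,\theta)$, see \cite[Example 1.10]{Sta}. For a prime $\ell$, put
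\[r_\ell=\sum_\fp e_\fp f_\fp.\]
Here $\fp$ runs through the \emph{ramified} prime ideals above $\ell$ that contain no element of $S$, and $e_\fp$ and $f_\fp$ are the ramification index and the residue degree.

\begin{corollary}\label{cor:class}
All primes are admissible in each of the following cases:
\begin{enumerate}[(a)]
\item $G=\CR$, and $r_\ell<\ell$ for all $\ell$. This holds for every $S$ if the field has squarefree discriminant, if its discriminant has no prime factor $\leq d$, or if it is cyclotomic of prime conductor.
\item $G=\Z^d$, and the $\theta_s$ commute with an integer matrix $B$ whose characteristic polynomial has squarefree discriminant.
\end{enumerate}
Two minimal systems of these kinds have isomorphic C*-algebras if and only if they have the same $g_\theta$ and isomorphic groups $\CH_{[0]}$ and $\CH_{[1]}$.
\end{corollary}
\begin{proof}
In case (a), $M_\ell$ is the product of the completions $\CR_\fp$ at those $\fp$ above $\ell$ that contain no element of $S$. Let $M'$ consist of the unramified factors and $M''$ of the ramified ones. Both ranks in Definition~\ref{def:adm}~(b) are at most $r_\ell$. Either $r_\ell=0$, or $2\leq r_\ell\leq\ell-1\leq2\ell-4$. So $\ell$ is admissible.

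The exponent of $\ell$ in the discriminant is at least $\sum_{\fp\mid\ell}(e_\fp-1)f_\fp$, with equality only for tame ramification. If this exponent is $1$, then $\ell$ is odd and $r_\ell\leq2$. In the other two situations, every ramified prime $\ell$ satisfies $r_\ell\leq d<\ell$.

In case (b), $\Z[B]$ has squarefree discriminant and is therefore the maximal order in a product of number fields. So it is the commutant of $B$ in $M_d(\Z)$, and $G\otimes\Z_\ell$ is free of rank one over $\Z_\ell[B]$. The argument for (a) now applies.

The last claim follows from Theorems~\ref{thm:kirchberg} and \ref{thm:main}, since unital UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$, see \cite{Kir,Phi}.
\end{proof}

\begin{example}
Let $\CR$ be the ring of integers of a quadratic field of odd discriminant, and let $k=|S|\geq2$. Write $\varepsilon_s$ for the sign of the norm of $s$, and let $\mathfrak a$ be the ideal generated by all $s-\varepsilon_s$. The map $b_s$ acts on $\Lambda^0\CR$, $\Lambda^1\CR$ and $\Lambda^2\CR$ by $N_s$, $\varepsilon_s\bar s$ and $\varepsilon_s$. If $k$ elements of a Dedekind domain $D$ generate an ideal $I\neq0$, localisation shows that their $i$-th Koszul homology is $(D/I)^{\binom{k-1}{i}}$. So for $n=0,1$,
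\[K_n(\CO)\cong(\Z/g_\theta\oplus\CR/\mathfrak a)^{2^{k-2}}\oplus
\begin{cases}\Z^{2^{k-1}}&\text{if all }\varepsilon_s=1,\\(\Z/2)^{2^{k-2}}&\text{otherwise.}\end{cases}\]
\end{example}

\noindent Admissibility cannot be dropped from Theorem~\ref{thm:main}. The obstruction in the next example is a differential of the kind studied by Leonard Charlap and Alphonse Vasquez in \cite{ChV}.

\begin{example}\label{ex:fail}
Let $\omega$ be the standard symplectic form on $G=\Z^4$, and let $v,w$ be distinct standard basis vectors with $\omega(v,w)=0$. Put $U_x(y)=y+\omega(y,x)x$. The matrices
\[\theta_1=3,\qquad\theta_2=5U_v,\qquad\theta_3=7U_w,\qquad\theta_4=11U_{v+w}\]
commute and have pairwise coprime determinants. They define a minimal irreversible algebraic dynamical system, see \cite[Example 1.9]{Sta}. We claim that $K=K_0(\CO)\oplus K_1(\CO)$ is not isomorphic to $\CH=\CH_{[0]}\oplus\CH_{[1]}$, even after tensoring with $\Z_2$.

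For a finitely generated abelian group $C$, let $\nu(C)=\dim C/2C+\dim C[2]$. For $\ell=2$, we have $c=0$ and $M:=M_2=\Z_2^4$. The action on $H\IF_2\otimes L$ is necessarily trivial, so $H_*(Y_{hQ};\IF_2)\cong H_*(M\rtimes Q;\IF_2)$ by Proposition~\ref{prop:thom}. The Atiyah-Hirzebruch and Lyndon-Hochschild-Serre spectral sequences, together with the universal coefficient theorem, give
\[\nu(K)\leq\dim H_*(M\rtimes Q;\IF_2)\leq\dim H_*(Q,\Lambda^*M/2)=\nu(\CH).\]
Suppose that the second inequality is an equality. Then the invariant class $\omega\in H^2(M;\IF_2)$ extends to $M\rtimes Q$. So there is a central extension $\tilde M$ of $M$ by $\Z/2$, with commutator form $\omega$, to which the action of $Q$ lifts.

For $y\in M$ with lift $\tilde y$, the element $q(y)=\theta_1(\tilde y)\tilde y^{-3}\in\Z/2$ does not depend on the lift. The function $q$ is $Q$-invariant because $Q$ is abelian. Expanding $(\tilde y\tilde z)^3$ gives
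\[q(y+z)=q(y)+q(z)+\omega(y,z).\]
In particular, $q$ factors through $M/2$. For $x\in\{v,w,v+w\}$, choose $y$ with $\omega(y,x)=1$. Invariance gives $q(y)=q(y+x)=q(y)+q(x)+1$, so $q(x)=1$. This contradicts $q(v+w)=q(v)+q(w)$. Hence $\nu(K)<\nu(\CH)$.
\end{example}

\section{The case of torsion groups}
\noindent For torsion groups, the core is a UHF algebra, and its trace lets us apply the appendix directly. The result parallels the identification of the torsion subalgebra of \cite{BOS} in \cite{BKT}.

\begin{theorem}\label{thm:torsion}
Let $(G,P,\theta)$ be minimal and of finite type, where $G$ is a torsion abelian group and $S$ is finite. Then $\CO[G,P,\theta]\cong\bigotimes_{s\in S}\CO_{N_s}$.
\end{theorem}
\begin{proof}
Put $N=\prod_sN_s$. By minimality, $\CF$ is the closure of the directed union of the algebras $C(G/\theta_p(G))\rtimes F$, where $F$ is a finite subgroup with $F\cap\theta_p(G)=0$. In such an algebra the $e_{g,p}$ are minimal projections. In $K_0(\CF)$ we have $[e_{g,p}]=[e_{0,p}]=N_q[e_{0,pq}]$. Thus $\CF$ is AF, and the trace coming from Haar measure identifies $K_0(\CF)$ with $\Z[1/N]$. The same holds for $B=C_0(\Omega)\rtimes\tilde G\cong\CF\otimes\CK$, and $s\in S$ scales the trace of $B$ by $\chi(s)=N_s^{-1}$. So $\bK(B)$ is a free module of rank one over $E=KU[1/N]$, with an action of $Q$.

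For each $s$, choose an automorphism of $B_s=M_{N^\infty}\otimes\CK$ that scales the trace by $N_s$. Let $Q$ act on $B'=B\otimes\bigotimes_sB_s$, with $s$ acting on $B$ and on $B_s$. By the K\"unneth theorem, $\bK(B')\simeq\bK(B)\otimes_EE[\chi^{-1}]$ equivariantly. The trace of $B'$ is $Q$-invariant and injective on $K_0(B')$. It extends to $B'\rtimes Q$ through the conditional expectation, so $K_*(B')\to K_*(B'\rtimes Q)$ is injective.

By \eqref{eq:BC} and Theorem~\ref{thm:rigid}, the action on $\bK(B')$ is trivial. Hence $\bK(B)\simeq E[\chi]$. After multiplying by a unit of $\pi_0E$, we may assume that the class of $1_\CF$ corresponds to $1$. Now \eqref{eq:BC} and \eqref{eq:orbits} identify $\bK(\CO)$ with the tensor product over $E$ of the modules $E/(N_s-1)$. This is also the tensor product over $KU$ of the modules $KU/(N_s-1)\simeq\bK(\CO_{N_s})$, because $N$ already acts invertibly on the latter product. Thus $\CO$ and $\bigotimes_s\CO_{N_s}$ have the same K-theory, with units corresponding. Both are UCT Kirchberg algebras, so they are isomorphic.
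\end{proof}

\begin{example}
Pairwise coprime non-constant polynomials $p_1,\dots,p_k$ acting on $\IF_q[T]$ by multiplication, as in \cite[Example 1.8~(c)]{Sta}, give the algebra $\CO_{q^{\deg p_1}}\otimes\dots\otimes\CO_{q^{\deg p_k}}$.
\end{example}

\appendix
\section{Actions of free abelian groups on modules of rank one}
\noindent An action of $Q=\Z^k$ on a module spectrum of rank one is in general not determined by its effect on homotopy groups. For K-theory, the additional invariants correspond to the higher Dixmier-Douady classes of Marius Dadarlat and Ulrich Pennig, see \cite{DP}. We give a criterion for their vanishing. It plays the role that a global projection in a mapping torus plays in \cite{BKT}.

Let $E$ be an $E_\infty$-ring, and write $E/a$ for the cofibre of $a\in\pi_0E$. Fix a basis $h_1,\dots,h_k$ of $Q$. Given $\chi\colon Q\to(\pi_0E)^\times$, let $\Z$ act on the $i$-th of $k$ copies of $E$ by $\chi(h_i)$. We denote the tensor product of these copies over $E$, with its product action of $Q$, by $E[\chi]$. This construction commutes with base change, and
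\begin{equation}\label{eq:orbits}
E[\chi]\otimes_EE[\chi']\simeq E[\chi\chi'],\qquad E[\chi]_{hQ}\simeq\bigotimes_{i=1}^kE/(\chi(h_i)-1).
\end{equation}
We call $E$ \emph{even} if its odd homotopy groups vanish.

\begin{lemma}\label{lem:moore}
Suppose that $E$ is even, that $a\in\pi_0E$ acts injectively on $\pi_*E$, and that $b\in a\pi_0E$. Then the canonical map $E/a\to E/a\otimes_EE/b$ is split injective with cofibre $\Sigma E/a$.
\end{lemma}
\begin{proof}
As $\pi_1(E/a)=0$, the restriction map $[E/a,E/a]_E\to\pi_0(E/a)$ is injective. So multiplication by $b$ on $E/a$ is null, and $E/a\otimes_EE/b$ is its cofibre.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $E$ be even, and let $X$ be an $E$-module with $Q$-action whose underlying module is $E$. If $\pi_*X\to\pi_*X_{hQ}$ is injective, then $X$ is equivalent to $E$ with the trivial action.
\end{theorem}
\begin{proof}
We use induction on $k$, the case $k=0$ being empty. Write $Q=Q_0\times\Z$ and $T=BQ_0$. The given map factors through $\pi_*X_{hQ_0}$, so we may assume that $Q_0$ acts trivially. The action of $Q$ is then determined, up to equivalence, by the homotopy class of one automorphism of the trivial $Q_0$-module $E$. Such a class is a unit $u\in E^0(T)$, and $X_{hQ}$ is the cofibre of the cap product with $u-1$ on $E\otimes\Sigma^\infty_+T$. We must show that $u=1$.

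Products of the reduced fundamental classes of the circle factors give bases $(x_I)$ of $E^*(T)$ and $(y_I)$ of $E_*(T)$ over $\pi_*E$, where $I\subset\{1,\dots,k-1\}$. We have $x_J\cap y_I=0$ unless $J\subset I$. Since $E$ is even, we also have $x_I\cap y_I=\pm y_\emptyset$. Suppose that $u-1=\sum_Jc_Jx_J$ is non-zero, and choose $I$ minimal with $c_I\neq0$. Then $(u-1)\cap y_I=\pm c_Iy_\emptyset$. Hence $c_I\in\pi_*X$ maps to zero in $\pi_*X_{hQ}$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $W$ be the ring of integers of an unramified finite extension of $\IQ_\ell$. Let $V$ be an $\IS_W$-module with $Q$-action whose underlying module is $\IS_W$, and let $\chi$ describe the action on $\pi_0V$. Then $KU\otimes V\simeq KU\otimes\IS_W[\chi]$ as $KU\otimes\IS_W$-modules with $Q$-action.
\end{corollary}
\begin{proof}
After tensoring with $\IS_W[\chi^{-1}]$, we may assume that $\chi=1$. The higher homotopy groups of $\IS_W$ are finite. So $V\otimes\IQ$ is an Eilenberg-MacLane spectrum with trivial action on $\pi_0$, and hence a trivial $Q$-spectrum. Therefore $KU_*(V)\to KU_*(V_{hQ})$ is rationally injective. Its source is torsion-free, so it is injective. Now apply Theorem~\ref{thm:rigid} to the even ring $KU\otimes\IS_W$.
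\end{proof}

\begin{thebibliography}{EaHR}
\bibitem[AS]{AS} R. J. Archbold and J. S. Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. 37 (1994).
\bibitem[BOS]{BOS} S. Barlak, T. Omland and N. Stammeier, \emph{On the K-theory of C*-algebras arising from integral dynamics}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem[BO]{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.
\bibitem[BS]{BS} N. Brownlowe and N. Stammeier, \emph{The boundary quotient for algebraic dynamical systems}, arXiv:1504.05734.
\bibitem[BKT]{BKT} C. Bruce, Y. Kubota and T. Takeishi, \emph{Groupoid homology and K-theory for algebraic actions from number theory}, arXiv:2407.01952.
\bibitem[BL]{BL} C. Bruce and X. Li, \emph{Algebraic actions I. C*-algebras and groupoids}, arXiv:2209.05823.
\bibitem[BEL]{BEL} U. Bunke, A. Engel and M. Land, \emph{A stable $\infty$-category for equivariant KK-theory}, arXiv:2102.13372.
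\bibitem[ChV]{ChV} L. S. Charlap and A. T. Vasquez, \emph{The cohomology of group extensions}, Trans. Amer. Math. Soc. 124 (1966).
\bibitem[CL]{CL} J. Cuntz and X. Li, \emph{C*-algebras associated with integral domains and crossed products by actions on adele spaces}, J. Noncommut. Geom. 5 (2011).
\bibitem[CV]{CV} J. Cuntz and A. Vershik, \emph{C*-algebras associated with endomorphisms and polymorphisms of compact abelian groups}, Comm. Math. Phys. 321 (2013).
\bibitem[DP]{DP} M. Dadarlat and U. Pennig, \emph{A Dixmier-Douady theory for strongly self-absorbing C*-algebras}, J. Reine Angew. Math. 718 (2016).
\bibitem[EaHR]{EaHR} R. Exel, A. an Huef and I. Raeburn, \emph{Purely infinite simple C*-algebras associated to integer dilation matrices}, Indiana Univ. Math. J. 60 (2011).
\bibitem[Gre]{Gre} F. P. Greenleaf, \emph{Invariant means on topological groups and their applications}, Van Nostrand, 1969.
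\bibitem[HK]{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).
\bibitem[Hir]{Hir} I. Hirshberg, \emph{On C*-algebras associated to certain endomorphisms of discrete groups}, New York J. Math. 8 (2002).
\bibitem[Kir]{Kir} E. Kirchberg, \emph{The classification of purely infinite C*-algebras using Kasparov's theory}, manuscript.
\bibitem[Kra]{Kra} J. Kranz, \emph{An identification of the Baum-Connes and Davis-L\"uck assembly maps}, arXiv:2009.11964.
\bibitem[Lac]{Lac} M. Laca, \emph{From endomorphisms to automorphisms and back: dilations and full corners}, J. London Math. Soc. 61 (2000).
\bibitem[LS]{LS} M. Laca and J. Spielberg, \emph{Purely infinite C*-algebras from boundary actions of discrete groups}, J. Reine Angew. Math. 480 (1996).
\bibitem[LL]{LL} X. Li and W. L\"uck, \emph{K-theory for ring C*-algebras: the case of number fields with higher roots of unity}, arXiv:1201.4296.
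\bibitem[Lur]{Lur} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[Phi]{Phi} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple C*-algebras}, Doc. Math. 5 (2000).
\bibitem[Sta]{Sta} N. Stammeier, \emph{On C*-algebras of irreversible algebraic dynamical systems}, arXiv:1411.2776.
\bibitem[Tu]{Tu} J.-L. Tu, \emph{La conjecture de Baum-Connes pour les feuilletages moyennables}, K-Theory 17 (1999).
\end{thebibliography}

\end{document}
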